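\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sett}[lemma]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Optimal strong convergence rates for stochastic Burgers equations\\
with unbounded multiplicative noise, from trace-class to white}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification:} 60H15; 60H35; 65C30}
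\footnotetext{\emph{Keywords and phrases:} stochastic Burgers equations, multiplicative space-time white noise, exponential moments, Oleinik inequality, strong convergence rates}}

\begin{abstract}
We prove optimal strong convergence rates, in every $L^p(\Omega)$, for an explicit full discretization of stochastic Burgers equations with Dirichlet boundary conditions and multiplicative noise. The diffusion coefficient is any globally Lipschitz function, the noise may be as rough as space-time white noise, and the spatial and temporal step sizes are unrelated. The proof rests on a new exponential moment bound for the exact solution and on a stability estimate with an arbitrarily small exponent.
\end{abstract}

\section{Introduction}

The stochastic Burgers equation is a basic model of randomly forced viscous transport. Its nonlinearity is not globally monotone, so the usual error estimates contain an exponential of the solution, and strong convergence rates require this exponential to be integrable. For multiplicative noise, Hutzenthaler \& Link \cite{HL} achieved this when the noise is trace-class and the diffusion coefficient is bounded. The following theorem, our main result, removes both restrictions.

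\begin{theorem}\label{thm:intro}
Let $H=L^2((0,1);\R)$, let $A$ be the Dirichlet Laplacian on $H$, let $e_j=\sqrt2\sin(j\pi\,\cdot)$, $j\in\N$, let $P_N$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_N\}$, let $T\in(0,\infty)$, $c\in\R\setminus\{0\}$, $\xi\in H^1_0(0,1)$, let $F(u)=\frac c2(u^2)'$, let $\sigma\colon\R\to\R$ be globally Lipschitz continuous, let $r\in[\frac12,1]$, let $Q\in L(H)$ have singular values $s_j(Q)=\inf\{\|Q-S\|_{L(H)}\colon\operatorname{rank}S<j\}$ with
\begin{equation}\label{eq:Q}
 \sup_{J\in\N}\;J^{2r-2}\sum_{j=1}^Js_j(Q)^2<\infty,
\end{equation}
let $W$ be an $\operatorname{Id}_H$-cylindrical Wiener process with respect to a normal filtration, and for $N,n\in\N$ let $Y=Y^{N,n}$ satisfy $Y_0=P_N\xi$ and, for $t_k=kT/n$ and $t\in(t_k,t_{k+1}]$,
\begin{equation}\label{eq:scheme}
\begin{split}
 Y_t=e^{(t-t_k)A}Y_{t_k}+\1_{\{\|Y_{t_k}\|_H\le N\wedge n\}}P_N\Big(&\int_{t_k}^te^{(t-s)A}F(Y_{t_k})\ud s\\
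 &+e^{(t-t_k)A}\big[\sigma(Y_{t_k})P_NQ(W_t-W_{t_k})\big]\Big).
\end{split}
\end{equation}
Then there is a unique adapted process $X$, continuous on $[0,T]\times[0,1]$, such that
\begin{equation}\label{eq:burgers}
 X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\ud s+\int_0^te^{(t-s)A}\sigma(X_s)Q\ud W_s,\qquad t\in[0,T],
\end{equation}
and for every $p\in(0,\infty)$ there exists $C\in\R$ such that for all $N,n\in\N$
\begin{equation}\label{eq:rate}
 \sup_{t\in[0,T]}\Big(\E\big[\|X_t-Y^{N,n}_t\|_H^p\big]\Big)^{1/p}\le C\big(N^{-r}+n^{-r/2}\big).
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{thm:intro} is a consequence of Proposition~\ref{prop:exist}, Theorem~\ref{thm:general} and Lemma~\ref{lem:nemytskii}.

Every bounded operator satisfies \eqref{eq:Q} with $r=\frac12$. Thus multiplicative space-time white noise ($Q=\operatorname{Id}_H$) is covered with rate $N^{-1/2}+n^{-1/4}$. Every Hilbert--Schmidt operator satisfies \eqref{eq:Q} with $r=1$. This gives the rate $N^{-1}+n^{-1/2}$ of \cite{HL}, now for unbounded $\sigma$. Corollary~\ref{cor:lip} gives the same rate for every globally Lipschitz coefficient $B\colon H\to HS(U,H)$, local or not. Proposition~\ref{prop:lower} shows that \eqref{eq:rate} is optimal among all $P_N(H)$-valued approximations that use $W$ only at the grid points: up to a constant for $r<1$, and in the exponents for $r=1$.

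The method \eqref{eq:scheme} is an exponential Euler scheme with a spectral Galerkin projection. It uses the increments of $N$ scalar Brownian motions. The indicator function guards against the divergence of moments described in \cite{HJK,Bec}. In contrast to \cite{HL}, the noise increments are not tamed, and we project $QW$ instead of $W$. We do not treat $c=0$, where the coefficients are globally Lipschitz, or other boundary conditions.

We turn to earlier work. Well-posedness with multiplicative noise was studied in \cite{DG,Gy}. Pathwise rates and rates in probability were obtained in \cite{AG,BJ,Pr}, and strong convergence without a rate in \cite{JSW}. For trace-class noise, strong rates are due to \cite{HJ} for Galerkin approximations, to \cite{HJLP} for full discretizations with additive noise (see \cite{LXZ} for finite elements), and to \cite{HL} for full discretizations with bounded multiplicative noise. Three recent articles treat rough \emph{additive} noise. Cui \& Sun \cite{CS} prove strong rates $\frac12-$ in space and $\frac14-$ in time for white noise on the torus, in the supremum norm and under a CFL condition. Lei \& Su \cite{LS} obtain mean square rates for the noise $(-A)^\gamma\ud W$, $\gamma\in[0,\frac14)$, by discretizing the Cole--Hopf transform. Djurdjevac, Gerencs\'er \& Kremp \cite{DGK} prove temporal rate $\frac34-$ in probability. The schemes in \cite{LS,DGK} sample stochastic convolutions, so our lower bound in time does not apply to them. We know of no earlier polynomial strong rate for multiplicative white noise or for general unbounded Lipschitz coefficients.

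Our proof has three steps. First we show that
\begin{equation}\label{eq:expintro}
 \E\Big[\exp\Big(\eps_0\int_0^T\|X_t\|_\infty^2\ud t\Big)\Big]<\infty\quad\text{for some }\eps_0>0.
\end{equation}
For $c=0$ this fails already for a geometric Brownian motion, so the nonlinearity has to supply the damping. We extract it with a version of Oleinik's inequality \cite{Ol} for rough forcing; see \cite{Ku} for the case of smooth additive noise. The three-point maximum principle we use goes back to semiconcavity estimates as in \cite{IL}. We combine it with damped stochastic convolutions \cite{DD} and the change of measure behind the Bou\'e--Dupuis formula \cite{BD}. These two tools were used together for Burgers equations with additive noise in \cite{DJP}.

Second, we show that errors are amplified by at most $C_\eps\exp(\eps\int_0^T\|X_t\|_\infty^2\ud t)$, in a suitable averaged sense and for \emph{every} $\eps>0$. Like \cite{CS}, we exploit the conservation form of the error equation. Their estimate is pathwise, whereas with multiplicative noise the error feeds back through a stochastic integral. We handle this by interpolating between $L^1$-type and $W^{-1,\infty}$-type contraction. Third, a stopping argument in the spirit of \cite{HMS} makes exponential moments of the approximations unnecessary.

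Section~\ref{sec:exp} proves \eqref{eq:expintro}. Section~\ref{sec:scheme} contains the estimates for the approximations and Section~\ref{sec:pert} the perturbation estimate. Section~\ref{sec:rates} derives the upper and lower error bounds. We write $\|Z\|_{p,\mathcal X}=(\E\|Z\|_{\mathcal X}^p)^{1/p}$ and $\|Z\|_p=\|Z\|_{p,\R}$. The symbol $[\,\cdot\,]_\alpha$ is the spatial H\"older seminorm, and $\partial$ is the spatial derivative. Constants $C$ may depend on the data and on exponents such as $p$ and $\eps$, but not on $N,n,M$, on time variables, or on the damping parameters $\lambda,\mu$. Integrands are progressively measurable.

\section{Exponential moment estimates for stochastic Burgers equations}\label{sec:exp}

Lemmas~\ref{lem:conv} and~\ref{lem:reg} collect routine bounds for convolutions. Lemma~\ref{lem:oleinik} is the deterministic Oleinik-type inequality. From it we deduce global existence in Proposition~\ref{prop:exist} and exponential moments in Proposition~\ref{prop:exp}. We work with a general diffusion coefficient.

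\begin{sett}\label{set:1}
Let $H,A,e_j,P_N,T,c,\xi,F$ be as in Theorem~\ref{thm:intro}, let $H_s$, $s\in\R$, be the Hilbert scale with norms $\|(-A)^s\cdot\|_H$, let $E=\{u\in C([0,1])\colon u(0)=u(1)=0\}$ carry the supremum norm, let $U$ be a separable Hilbert space with orthonormal basis $(u_i)$, let $W$ be an $\operatorname{Id}_U$-cylindrical Wiener process with respect to a normal filtration $(\mathbb F_t)$, let $L\in(0,\infty)$, $\rho\in(0,\frac12)$, $r\in(0,1]$, and let $B\colon H\to HS(U,H_{-1/2})$ satisfy for all $t>0$, $x,y\in H$, $u\in L^\infty$ that
\begin{align}
 \|e^{tA}(B(x)-B(y))\|_{HS(U,H)}&\le Lt^{-\rho}\|x-y\|_H,\label{B1}\\
 \|e^{tA}B(u)\|_{L(U,L^\infty)}&\le Lt^{-\rho}(1+\|u\|_\infty),\label{B2}\\
 \|e^{tA}B(u)\|_{HS(U,H)}&\le Lt^{(r-1)/2}(1+\|u\|_\infty).\label{B3}
\end{align}
Fix $\alpha\in(0,\frac18)$ with $\rho+2\alpha<\frac12$, let $q=2/\alpha$, and let $V$ be the domain of $(-A)^\alpha$ in $L^q$, with norm $\|(-A)^\alpha\cdot\|_{L^q}$.
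\end{sett}

The space $V$ embeds into $E\cap C^\alpha$. By M.~Riesz's theorem, the $P_N$ are uniformly bounded on $V$. For $\mathcal X\in\{H,L^q\}$, $\gamma\in[0,1]$, $\lambda\ge0$ and $h,t>0$ we use the standard bounds
\begin{gather*}
 \|(-A)^\gamma e^{tA}\|_{L(\mathcal X)}\le Ct^{-\gamma},\qquad
 \|(e^{h(A-\lambda)}-I)e^{t(A-\lambda)}\|_{L(\mathcal X)}\le C\min\{1,h/t\},\\
 \|e^{tA}\partial\|_{L(\mathcal X)}\le Ct^{-1/2},\qquad
 \|e^{tA}\partial\|_{L(L^1,H)}\le Ct^{-3/4},\qquad
 \|(I-P_M)e^{tA}\|_{L(H)}\le e^{-(M+1)^2t}.
\end{gather*}
We also use the following form of the Burkholder--Davis--Gundy inequality \cite[Corollary~3.11]{NVW}. If $\mathcal X$ is a UMD Banach function space, such as $H$, $L^q$ or $L^4(0,T;H)$, if $p\in(1,\infty)$, and if $\Psi$ is $L(U,\mathcal X)$-valued, then
\begin{equation}\label{eq:bdg}
 \Big\|\int_0^T\Psi_s\ud W_s\Big\|_{p,\mathcal X}\le C\Big\|\Big(\int_0^T\sum_i|\Psi_su_i|^2\ud s\Big)^{1/2}\Big\|_{p,\mathcal X},
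\end{equation}
where the square function is formed pointwise. Put $\|\Psi\|_{\square}=\|(\sum_i|\Psi u_i|^2)^{1/2}\|_{L^q}$. Then $\|\Psi\|_\square\le\|\Psi\|_{L(U,L^\infty)}$, and $\|S\Psi\|_\square\le\|S\|_{L(L^q)}\|\Psi\|_\square$ by the Marcinkiewicz--Zygmund theorem.

\begin{lemma}\label{lem:conv}
Assume Setting~\ref{set:1}, let $p\ge2$, $\lambda\ge0$, let $\Phi,\varphi$ be processes with $\|e^{uA}\Phi_s\|_{L(U,L^\infty)}\le u^{-\rho}\varphi_s$ for all $u>0$, let $z_t=\int_0^te^{(t-s)(A-\lambda)}\Phi_s\ud W_s$, and let $\beta_\lambda^2=\int_0^Tu^{-2\rho-4\alpha}e^{-\lambda u}\ud u$. Then
\begin{equation}\label{eq:conv1}
 \|z_t\|_{p,V}^2\le C\int_0^t(t-s)^{-2\rho-4\alpha}e^{-\lambda(t-s)}\|\varphi_s\|_p^2\ud s.
\end{equation}
If $p>2/\alpha$, then a version of $z$ satisfies
\begin{equation}\label{eq:conv2}
 \|z\|_{p,C^{\alpha/2}([0,T];V)}\le C\beta_\lambda\sup_s\|\varphi_s\|_p.
\end{equation}
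Moreover, $\beta_\lambda\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The semigroup bounds give
\begin{align*}
 \|(-A)^\alpha e^{u(A-\lambda)}\Phi_s\|_\square&\le Cu^{-\rho-\alpha}e^{-\lambda u}\varphi_s,\\
 \|(-A)^\alpha(e^{h(A-\lambda)}-I)e^{u(A-\lambda)}\Phi_s\|_\square&\le Ch^\alpha u^{-\rho-2\alpha}e^{-\lambda u/2}\varphi_s.
\end{align*}
Now \eqref{eq:bdg} in $L^q$ and Minkowski's inequality yield \eqref{eq:conv1}. Since $u^{-\alpha}\le h^\alpha u^{-2\alpha}$ for $u\le h$, they also yield $\|z_{t+h}-z_t\|_{p,V}\le Ch^\alpha\beta_\lambda\sup_s\|\varphi_s\|_p$. Kolmogorov's criterion gives \eqref{eq:conv2}. The last claim follows from $2\rho+4\alpha<1$ and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:reg}
Assume Setting~\ref{set:1}, let $\chi$ be a $\{0,1\}$-valued process, let $y$ be an $E$-valued process with $\Lambda_p=\sup_s\|\chi_sy_s\|_{p,E}<\infty$ for all $p$, let $\kappa\colon[0,T]\to[0,T]$ be measurable with $\kappa(s)\le s$, and let
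\[
 Z_t=e^{tA}\xi+\int_0^t\chi_se^{(t-s)A}F(y_s)\ud s+\int_0^t\chi_se^{(t-\kappa(s))A}B(y_s)\ud W_s.
\]
Then for all $p\ge2$, $s,t\in[0,T]$ and $M\in\N$
\begin{equation}\label{eq:reg}
 \|Z\|_{p,C^{\alpha/2}([0,T];V)}\le C,\quad\|Z_t-Z_s\|_{p,H}\le C|t-s|^{r/2},\quad\|(I-P_M)Z_t\|_{p,H}\le CM^{-r},
\end{equation}
where $C$ depends on $\chi,y,\kappa$ only through upper bounds for the $\Lambda_p$.
\end{lemma}

\begin{proof}
The term $e^{tA}\xi$ satisfies \eqref{eq:reg}, because $\xi\in H_{1/2}$ and hence $(-A)^{2\alpha}\xi\in L^q$. Let $h=|t-s|$. The increments of the drift term in $L^p(\Omega;V)$ are bounded by $Ch^\alpha\int_0^Tu^{-1/2-2\alpha}\ud u$. Kolmogorov's criterion and Lemma~\ref{lem:conv}, applied to $\Phi_s=\chi_se^{(s-\kappa(s))A}B(y_s)$, give the first bound.

For the drift term, the other two quantities are at most
\[
 C\int_0^\infty u^{-1/2}\min\{1,h/u\}\ud u\le Ch^{1/2}\quad\text{and}\quad C\int_0^\infty u^{-1/2}e^{-M^2u/2}\ud u\le CM^{-1}.
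\]
For the stochastic term, \eqref{B3} bounds their squares by
\[
 C\int_0^\infty u^{r-1}\min\{1,h/u\}^2\ud u\le Ch^r\quad\text{and}\quad C\int_0^\infty u^{r-1}e^{-M^2u}\ud u\le CM^{-2r}.\qedhere
\]
\end{proof}

The point of the next lemma is that its bounds for $v$ are linear in $z$ and of square root order in $g$.

\begin{lemma}\label{lem:oleinik}
Assume Setting~\ref{set:1}, let $S\in(0,T]$, $v,z\in C([0,S];E)$, $g\in L^1(0,S;C([0,1]))$, assume that $\Gamma_t=\|z_t\|_{C^\alpha}^2+[g_t]_\alpha$ is integrable, and assume for all $t\in[0,S]$ that
\begin{equation}\label{eq:v}
 v_t=e^{tA}\xi+\int_0^te^{(t-s)A}\big(F(v_s+z_s)+\partial g_s\big)\ud s.
\end{equation}
Then, with $C$ depending only on $c$ and $\alpha$,
\begin{equation}\label{eq:oleinik}
 \int_0^S\|v_t\|_\infty^2\ud t\le C\Big([\xi]_\alpha+\int_0^S\Gamma_t\ud t\Big),\qquad
 \sup_{t\le S}\|v_t\|_\infty^2\le C\Big([\xi]_\alpha^2+\sup_{t\le S}\Gamma_t\Big).
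\end{equation}
\end{lemma}

\begin{proof}
Multiplying $\xi,v,z,g$ by $c$, we may assume that $c=1$. Extend $\xi,v,z$ to odd and $g$ to even $2$-periodic functions on $\R$. This at most doubles the H\"older seminorms. Let $G_t$ be the heat kernel on $\R$, let $\phi_0$ be a primitive of $\xi$, which is periodic, and put
\[
 f=\tfrac12(v+z)^2+g,\qquad\phi_t=G_t*\phi_0+\int_0^tG_{t-s}*f_s\ud s.
\]
Then $\phi_t$ is periodic and $\partial\phi=v$. Write $\Delta_\ell w(x)=2w(x)-w(x+\ell)-w(x-\ell)$. For $b\in(0,1]$ define
\[
 m_b(t)=\max_{x\in\R,\,\ell\ge0}\frac{\Delta_\ell\phi_t(x)}{(\ell+b)^2}\ge0,\qquad
 \gamma_t=\big(\|v_t\|_\infty+\|z_t\|_\infty\big)[z_t]_\alpha+[g_t]_\alpha.
\]

\emph{Step 1: a Riccati inequality.} For $\eta>0$ let $\phi^\eta,v^\eta,g^\eta$ be the convolutions with $G_\eta$, and let $m$ be defined like $m_b$, with $\phi^\eta$ in place of $\phi$. The map $t\mapsto\phi^\eta_t$ is absolutely continuous in the supremum norm, and for almost all $t$
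\[
 \partial_t\phi^\eta=\partial^2\phi^\eta+\tfrac12(v^\eta+z)^2+g^\eta+o^\eta.
\]
Here $o^\eta\to0$ uniformly as $\eta\to0$, since $v$ and $z$ are uniformly continuous. Hence $m$ is absolutely continuous. Consider $t\in(0,S)$ at which both $m$ and $\phi^\eta$ are differentiable. If $m(t)=0$, then $m'(t)=0$. Otherwise the maximum is attained at some $(x,\ell)$ with $\ell>0$, and $m'(t)=\Delta_\ell\partial_t\phi^\eta(x)/(\ell+b)^2$. The first order conditions in $x$ and $\ell$ and the second order condition in $x$ give
\[
 v^\eta(x\pm\ell)=v^\eta(x)\mp(\ell+b)\,m,\qquad\Delta_\ell\partial^2\phi^\eta(x)\le0.
\]
Consequently
\[
 \Delta_\ell\big(\tfrac12(v^\eta)^2\big)(x)=-(\ell+b)^2m^2,\qquad
 \Delta_\ell(v^\eta z)(x)=\sum_\pm v^\eta(x\pm\ell)\big(z(x)-z(x\pm\ell)\big).
\]
It follows that $\Delta_\ell(v^\eta z+\frac12z^2+g^\eta)(x)\le2\gamma_t\ell^\alpha$. In both cases we obtain
\[
 m'\le-m^2+2b^{\alpha-2}\gamma+4b^{-2}\|o^\eta\|_\infty.
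\]
Moreover, $\Delta_\ell\phi_0\le[\xi]_\alpha\ell^{1+\alpha}$ gives $m(0)\le[\xi]_\alpha b^{\alpha-1}$. We integrate the differential inequality, or compare with a constant, and let $\eta\to0$. This gives
\begin{equation}\label{eq:mb}
\begin{split}
 b^2\int_0^Sm_b(t)^2\ud t&\le b^{\alpha}\Big([\xi]_\alpha+2\int_0^S\gamma_t\ud t\Big),\\
 b\sup_tm_b(t)&\le b^\alpha[\xi]_\alpha+b^{\alpha/2}\big(2\sup_t\gamma_t\big)^{1/2}.
\end{split}
\end{equation}

\emph{Step 2: summation over scales.} Let $d_b(x)=(\phi_t(x+b)-\phi_t(x))/b$. Then $d_2=0$ by periodicity, and
\[
 d_b(x)-d_{2b}(x)=\frac{\Delta_b\phi_t(x+b)}{2b}\le2b\,m_b(t).
\]
Since $d_b\to v_t$ as $b\to0$ and $v_t$ is odd, we get $\|v_t\|_\infty=\sup_xv_t(x)\le2\sum_{j\ge0}2^{-j}m_{2^{-j}}(t)$. The bounds \eqref{eq:mb} are summable over $b=2^{-j}$, so \eqref{eq:oleinik} holds with $\gamma$ in place of $\Gamma$. Finally, $\gamma_t\le\eps\|v_t\|_\infty^2+C_\eps\Gamma_t$ for every $\eps>0$, and the first term can be absorbed on the left.
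\end{proof}

\begin{prop}\label{prop:exist}
Assume Setting~\ref{set:1}. Then there is a unique adapted process $X$ with paths in $C([0,T];E)$ such that
\[
 X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\ud s+\int_0^te^{(t-s)A}B(X_s)\ud W_s,\qquad t\in[0,T].
\]
It is adapted to the augmented filtration of $W$, the random variable $X^*=\sup_{t\le T}\|X_t\|_\infty$ has finite moments of all orders, and $X$ satisfies \eqref{eq:reg}.
\end{prop}

\begin{proof}
For $m>\|\xi\|_\infty$ replace $F(u)$ by $\frac c2\partial(u^2\wedge m^2)$, which is globally Lipschitz from $H$ to $H_{-1/2}$. By \eqref{B1}, the Picard map is a contraction for the norm $\sup_te^{-\mu t}\|Z_t\|_{p,H}$ if $\mu$ is large. Let $X^m$ be its fixed point. The flux is bounded, so \eqref{B2} and \eqref{eq:conv1} show that the Picard iterates are bounded in $\sup_t\|Z_t\|_{p,V}$. By Fatou's lemma this norm of $X^m$ is finite, for every $p$. The proof of Lemma~\ref{lem:reg} then gives a version with paths in $C([0,T];V)$.

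Let $\tau_m=\inf\{t\colon\|X^m_t\|_\infty\ge m\}\wedge T$. By the usual localization, the $X^m$ are consistent up to these times, and any solution agrees with $X^m$ on $[0,\tau_m]$. Put
\[
 S_m=\sup_{t\le\tau_m}\|X^m_t\|_\infty\le m,\qquad z_t=\int_0^t\1_{\{s<\tau_m\}}e^{(t-s)(A-\lambda)}B(X^m_s)\ud W_s.
\]
On $[0,\tau_m]$ the process $v=X^m-z$ satisfies \eqref{eq:v} with $g_t(x)=\lambda\int_0^xz_t(y)\ud y$. Lemma~\ref{lem:oleinik} gives $S_m\le C(1+\lambda+\sup_t\|z_t\|_V)$. For $p>2/\alpha$, \eqref{eq:conv2} therefore yields
\[
 \|S_m\|_p\le C(1+\lambda)+C\beta_\lambda(1+\|S_m\|_p),
\]
with $C$ independent of $m$ and $\lambda$. Choosing $\lambda$ large, we get $\sup_m\|S_m\|_p<\infty$. Hence $\P(\tau_m<T)\to0$, the solution is global, and $\|X^*\|_p<\infty$. Lemma~\ref{lem:reg} gives \eqref{eq:reg}.
\end{proof}

\begin{prop}\label{prop:exp}
Assume Setting~\ref{set:1} and let $\Theta=\int_0^T\|X_t\|_\infty^2\ud t$. Then there exists $\eps_0>0$ such that $\E[e^{\eps_0\Theta}]<\infty$.
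\end{prop}

\begin{proof}
We work in the augmented filtration of $W$. Let $\eps_0>0$, $m\in\N$, $G=\eps_0(\Theta\wedge m)$ and $\mathrm d\Q=e^G\ud\P/\E[e^G]$. The density process is bounded above and bounded away from zero. By martingale representation it is the stochastic exponential of $\int\langle\psi,\mathrm dW\rangle_U$ for a square integrable $U$-valued process $\psi$. By Girsanov's theorem, $\widetilde W=W-\int_0^\cdot\psi_s\ud s$ is a cylindrical Wiener process under $\Q$. Taking the $\Q$-expectation of $\log(\mathrm d\Q/\mathrm d\P)$ gives
\begin{equation}\label{eq:entropy}
 \log\E[e^G]=\E_\Q\Big[G-\frac12\int_0^T\|\psi_s\|_U^2\ud s\Big].
\end{equation}

Next we write the additional drift as a derivative. For $u\in E$, $w\in U$ and $f=B(u)w$ let $\mathcal If=-\int_0^\infty\partial e^{tA}f\ud t$. We have $\|\partial e^{tA}f\|_{C^\alpha}\le Ct^{-(1+\alpha)/2}e^{-t}\|e^{tA/2}f\|_\infty$ and $\rho+\frac{1+\alpha}2<1$. So \eqref{B2} shows that
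\[
 \partial\mathcal If=f,\qquad\|\mathcal If\|_{C^\alpha}\le C(1+\|u\|_\infty)\|w\|_U.
\]
Let $z_t=\int_0^te^{(t-s)(A-\lambda)}B(X_s)\ud\widetilde W_s$. Then $v=X-z$ satisfies \eqref{eq:v} with $g_t=\lambda\int_0^\cdot z_t(y)\ud y+\mathcal I(B(X_t)\psi_t)$. Lemma~\ref{lem:oleinik} and Young's inequality give
\begin{align*}
 \Theta&\le C+C\int_0^T\Big(\|z_t\|_V^2+\lambda\|z_t\|_\infty+(1+\|X_t\|_\infty)\|\psi_t\|_U\Big)\ud t\\
 &\le\frac\Theta4+C\Big(1+\lambda^2+\int_0^T\|z_t\|_V^2\ud t+\int_0^T\|\psi_t\|_U^2\ud t\Big).
\end{align*}
By \eqref{eq:conv1} under $\Q$, we have $\E_\Q\int_0^T\|z_t\|_V^2\ud t\le C\beta_\lambda^2(1+\E_\Q\Theta)$. Also $\E_\Q\Theta<\infty$, by Proposition~\ref{prop:exist} and the boundedness of the density. None of the constants depends on $\eps_0$, $m$ or $\lambda$. Choosing $\lambda$ large, we obtain
\[
 \E_\Q\Theta\le C_1\Big(1+\E_\Q\int_0^T\|\psi_t\|_U^2\ud t\Big)
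\]
with $C_1$ independent of $\eps_0$ and $m$. For $\eps_0=1/(2C_1)$, \eqref{eq:entropy} gives $\log\E[e^G]\le\frac12$. Now let $m\to\infty$.
\end{proof}

\section{Moment estimates for truncated exponential Euler approximations}\label{sec:scheme}

We need two facts about the approximations. Lemma~\ref{lem:crude} is a crude bound on the whole probability space. Lemma~\ref{lem:residual} shows that the error, as long as it is small, solves a linear equation up to a residual of the optimal size.

\begin{sett}\label{set:2}
Assume Setting~\ref{set:1}, let $X$ be the process of Proposition~\ref{prop:exist}, let $B_N\colon H\to HS(U,H_{-1/2})$, $N\in\N$, satisfy \eqref{B1}--\eqref{B3}, and assume for all $p\ge2$ that
\begin{equation}\label{B4}
 \sup_{N\in\N}\sup_{t\in[0,T]}N^r\Big\|\Big(\int_0^t\big\|e^{(t-s)A}(B(X_s)-B_N(X_s))\big\|_{HS(U,H)}^2\ud s\Big)^{1/2}\Big\|_p<\infty.
\end{equation}
For $N,n\in\N$ let $K=N\wedge n$, let $\delta=N^{-r}+n^{-r/2}$, let $\fl s$ be the largest multiple of $T/n$ in $[0,s]$, and let $Y=Y^{N,n}$ be the continuous $P_N(H)$-valued process given by
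\[
 Y_t=e^{tA}P_N\xi+\int_0^t\1_{\{\|Y_{\fl s}\|_H\le K\}}P_N\Big(e^{(t-s)A}F(Y_{\fl s})\ud s+e^{(t-\fl s)A}B_N(Y_{\fl s})\ud W_s\Big).
\]
\end{sett}

The choice $B_N=B$ is always admissible. The choice $B_N(x)=\sigma(x)P_NQ$ gives \eqref{eq:scheme}.

\begin{lemma}\label{lem:crude}
Assume Setting~\ref{set:2} and let $p\ge2$. Then $\|Y\|_{p,C([0,T];H)}\le CK^2$.
\end{lemma}

\begin{proof}
If $\|y\|_H\le K$, then $\|e^{uA}F(y)\|_H\le Cu^{-3/4}K^2$. By \eqref{B1} and by \eqref{B2} at $0$, also $\|e^{uA}B_N(y)\|_{HS(U,H)}\le Cu^{-\rho}K$. As in Lemma~\ref{lem:reg}, this gives $\|Y_t-Y_s\|_{p,H}\le CK^2|t-s|^\alpha$ for all $p$. Kolmogorov's criterion proves the claim.
\end{proof}

\begin{lemma}\label{lem:residual}
Assume Setting~\ref{set:2}, let
\[
 \tau=\inf\big\{t\in[0,T]\colon\|X_t-Y_t\|_\infty\ge1\text{ or }\|X_t\|_\infty\ge K-1\big\}\wedge T,
\]
and let $\chi_s=\1_{\{s<\tau\}}$, $a_s=\frac c2\chi_s(X_s+Y_s)$ and $\Phi_s=\chi_s(B_N(X_s)-B_N(Y_s))$. Then there are processes $D$ and $R$ such that $D=X-Y$ on $[0,\tau]$, $D$ satisfies \eqref{eq:reg} uniformly in $N$ and $n$,
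\begin{equation}\label{eq:D}
 D_t=R_t+\int_0^te^{(t-s)A}\partial(a_sD_s)\ud s+\int_0^te^{(t-s)A}\Phi_s\ud W_s,\qquad t\in[0,T],
\end{equation}
and $\sup_t\|R_t\|_{p,H}\le C\delta$ for every $p\ge2$.
\end{lemma}

\begin{proof}
For $s<\tau$ we have $\|Y_s\|_\infty\le K\wedge(1+X^*)$. In particular, the indicator function in the scheme equals one before $\tau$. Define
\begin{align*}
 \bar X_t&=e^{tA}\xi+\int_0^t\chi_se^{(t-s)A}F(X_s)\ud s+\int_0^t\chi_se^{(t-s)A}B(X_s)\ud W_s,\\
 \bar Y_t&=e^{tA}\xi+\int_0^t\chi_se^{(t-s)A}F(Y_{\fl s})\ud s+\int_0^t\chi_se^{(t-\fl s)A}B_N(Y_{\fl s})\ud W_s,
\end{align*}
and $D=\bar X-P_N\bar Y$. On $[0,\tau]$ we have $\bar X=X$ and $P_N\bar Y=Y$. By Lemma~\ref{lem:reg}, the processes $\bar X$, $\bar Y$ and hence $D$ satisfy \eqref{eq:reg} uniformly in $N$ and $n$. Since $\chi_s(F(X_s)-F(Y_s))=\partial(a_sD_s)$, equation \eqref{eq:D} holds with
\begin{align*}
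 R_t={}&(I-P_N)\bar Y_t+\int_0^t\chi_se^{(t-s)A}\big(B(X_s)-B_N(X_s)\big)\ud W_s\\
 &+\int_0^t\chi_se^{(t-s)A}\big(F(Y_s)-F(Y_{\fl s})\big)\ud s+\int_0^t\chi_se^{(t-s)A}\big(B_N(Y_s)-B_N(Y_{\fl s})\big)\ud W_s\\
 &+\int_0^t\chi_se^{(t-s)A}\big(I-e^{(s-\fl s)A}\big)B_N(Y_{\fl s})\ud W_s.
\end{align*}
We estimate the five terms in $L^p(\Omega;H)$. The first two are at most $CN^{-r}$, by \eqref{eq:reg} and \eqref{B4}. Next, \eqref{eq:reg} gives $\|\chi_s(Y_s-Y_{\fl s})\|_{2p,H}\le Cn^{-r/2}$. The third integrand has norm at most $C(t-s)^{-1/2}(1+X^*)\chi_s\|Y_s-Y_{\fl s}\|_H$, and \eqref{B1} applies to the fourth. So these two terms are at most $Cn^{-r/2}$. By \eqref{B3}, the square of the norm of the last term is at most $C\int_0^\infty u^{r-1}\min\{1,T/(nu)\}^2\ud u\le Cn^{-r}$.
\end{proof}

\section{A perturbation estimate for SPDEs in conservation form}\label{sec:pert}

In this section we show that \eqref{eq:D} is stable as soon as $\int_0^T\|a_t\|_\infty^2\ud t$ has \emph{some} exponential moment. Lemmas~\ref{lem:prop} and~\ref{lem:forced} are deterministic. Proposition~\ref{prop:pert} adds the stochastic integral.

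\begin{sett}\label{set:3}
Assume Setting~\ref{set:1}, let $a\colon[0,T]\to E$ be bounded and measurable, let $k_t=\|a_t\|_\infty$ and $\theta_t=\int_0^tk_s^2\ud s$, let $\vartheta_j=\inf\{t\colon\theta_t\ge j/16\}\wedge T$ for $j\in\N_0$, and for $f\in H$ let $S(\cdot,s)f\in C([s,T];H)\cap L^2(s,T;H_{1/2})$ be the solution of $\partial_tw=Aw+\partial(aw)$, $w_s=f$.
\end{sett}

\begin{lemma}\label{lem:prop}
Assume Setting~\ref{set:3} and let $\eps>0$. Then there is $C$, independent of $a$, such that for all $s\le t$ and $f\in H$
\[
 \|S(t,s)f\|_{H_{-1/4}}\le Ce^{\eps(\theta_t-\theta_s)}\|f\|_{H_{-1/4}}.
\]
\end{lemma}

\begin{proof}
Choose $m\in(1,2)$ with $m-1\le4\eps$, let $m'=m/(m-1)$, and let $w=S(\cdot,s)f$. For $\psi_\eta(y)=(y^2+\eta)^{m/2}$ we have
\[
 \frac{\mathrm d}{\mathrm dt}\int_0^1\psi_\eta(w)\ud x=-\int_0^1\psi_\eta''(w)\,\partial w\,(\partial w+aw)\ud x\le\frac{k_t^2}4\int_0^1\psi_\eta''(w)w^2\ud x.
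\]
As $\eta\to0$, the last integrand converges to $m(m-1)|w|^m$ and is dominated by $m|w|^m$. Gronwall's lemma gives $\|w_t\|_{L^m}\le e^{\eps(\theta_t-\theta_s)}\|f\|_{L^m}$.

Now let $\omega_s$ be any primitive of $f$, and let $\omega_t=\omega_s+\int_s^t(\partial w_u+a_uw_u)\ud u$. Then $\partial\omega=w$, so $\omega$ solves $\partial_t\omega=\partial^2\omega+a\,\partial\omega$ with Neumann boundary conditions. Therefore
\[
 \frac{\mathrm d}{\mathrm dt}\int_0^1|\omega|^{m'}\ud x\le m'\int_0^1|\omega|^{m'-2}\Big(k_t|\omega||\partial\omega|-(m'-1)|\partial\omega|^2\Big)\ud x\le\frac{m'k_t^2}{4(m'-1)}\int_0^1|\omega|^{m'}\ud x.
\]
Since $1/(m'-1)=m-1$, this gives $\|\omega_t\|_{L^{m'}}\le e^{\eps(\theta_t-\theta_s)}\|\omega_s\|_{L^{m'}}$. By M.~Riesz's theorem on conjugate functions, the smallest $L^{m'}$-norm of a primitive of $f$ is comparable to $\|(-A)^{-1/2}f\|_{L^{m'}}$.

Identify functions with their odd periodic extensions. We have shown that $S(t,s)$ has norm at most $Ce^{\eps(\theta_t-\theta_s)}$ on the odd parts of the periodic Bessel potential spaces $H^{0,m}$ and $H^{-1,m'}$. The complex interpolation space of exponent $\frac12$ between these two spaces is $H^{-1/2,2}$, because $\frac1m+\frac1{m'}=1$; see \cite[Theorem~6.4.5]{BL} and, for the torus, \cite[Chapter~3]{ST}. The odd functions form a complemented subspace, and the odd part of $H^{-1/2,2}$ is $H_{-1/4}$.
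\end{proof}

\begin{lemma}\label{lem:forced}
Assume Setting~\ref{set:3}, let $\eps>0$, $\mu\ge0$, $z\in L^4(0,T;H)$, and let $w\in L^2(0,T;H)$ satisfy $w_t=\int_0^te^{(t-s)(A-\mu)}\partial\big(a_s(w_s+z_s)\big)\ud s$. Then there is $C$, independent of $a$, $\mu$ and $z$, such that for all $j\in\N$
\[
 \|w\|_{L^4(0,\vartheta_j;H)}\le C\sum_{i=1}^je^{\eps(j-i)}\|z\|_{L^4(0,\vartheta_i;H)}.
\]
\end{lemma}

\begin{proof}
The forcing term lies in $L^2(0,T;H_{-1/2})$. So $w$ is the solution in $C([0,T];H)\cap L^2(0,T;H_{1/2})$ of
\begin{equation}\label{eq:w}
 \partial_tw=(A-\mu)w+\partial(a(w+z)),\qquad w_0=0.
\end{equation}
Let $I_i=[\vartheta_{i-1},\vartheta_i]$ and $y_i=\|z\|_{L^4(I_i;H)}$, and note that $\|k\|_{L^2(I_i)}\le\frac14$. Consider a solution $\tilde w$ of the differential equation on $I_i$ whose initial value has $H_{-1/4}$-norm $b$, and put $x=\|\tilde w\|_{L^4(I_i;H)}$. We test with $(-A)^{-1/2}\tilde w$ and use $\|\partial(-A)^{-1/2}\tilde w\|_H=\|\tilde w\|_H$ and H\"older's inequality. For $t\in I_i$ this gives
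\[
 \tfrac12\|\tilde w_t\|_{H_{-1/4}}^2+\int_{\vartheta_{i-1}}^t\|\tilde w_s\|_{H_{1/4}}^2\ud s\le\tfrac12b^2+\tfrac14(x+y_i)x=:G.
\]
Since $\|\tilde w\|_H^2\le\|\tilde w\|_{H_{-1/4}}\|\tilde w\|_{H_{1/4}}$, we get $x^2\le\sqrt2\,G$. As $\sqrt2/4<1$, it follows that
\begin{equation}\label{eq:local}
 \|\tilde w\|_{L^4(I_i;H)}+\sup_{t\in I_i}\|\tilde w_t\|_{H_{-1/4}}\le C(b+y_i).
\end{equation}
Let $w^{(i)}$ be the solution on $I_i$ with initial value zero. By linearity of \eqref{eq:w},
\[
 w_{\vartheta_{l-1}}=\sum_{i<l}e^{-\mu(\vartheta_{l-1}-\vartheta_i)}S(\vartheta_{l-1},\vartheta_i)\,w^{(i)}_{\vartheta_i}.
\]
Lemma~\ref{lem:prop} and \eqref{eq:local} give $\|w_{\vartheta_{l-1}}\|_{H_{-1/4}}\le C\sum_{i<l}e^{\eps(l-i)}y_i$. Applying \eqref{eq:local} on $I_l$, we get $\|w\|_{L^4(I_l;H)}\le C\sum_{i\le l}e^{\eps(l-i)}y_i$. Summing over $l\le j$ proves the claim.
\end{proof}

\begin{prop}\label{prop:pert}
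Assume Setting~\ref{set:1}, let $p\ge2$, $\eps_1,\Lambda\in(0,\infty)$, let $a$ be an $E$-valued process with
\[
 \E\Big[\exp\Big(\eps_1\int_0^T\|a_t\|_\infty^2\ud t\Big)\Big]+\Big\|\sup_t\|a_t\|_\infty\Big\|_{2p}\le\Lambda,
\]
and let $D,R,\Phi$ be processes that satisfy \eqref{eq:D}, $\sup_t\|D_t\|_{4p,H}<\infty$, and $\|e^{uA}\Phi_s\|_{HS(U,H)}\le Lu^{-\rho}\|D_s\|_H$ for all $u>0$. Then
\[
 \sup_{t\in[0,T]}\|D_t\|_{p,H}\le C\sup_{t\in[0,T]}\|R_t\|_{4p,H},
\]
where $C$ depends only on $T,L,\rho,p,\eps_1,\Lambda$.
\end{prop}

\begin{proof}
Define $\theta$ and the stopping times $\vartheta_j$ pathwise as in Setting~\ref{set:3}. Let $\varrho=\sup_t\|R_t\|_{4p,H}$ and $\eps=\eps_1/(256p)$. For $\mu\ge0$ put
\[
 \widetilde D_t=e^{-\mu t}D_t,\qquad\zeta_t=\int_0^te^{(t-s)(A-\mu)}e^{-\mu s}\Phi_s\ud W_s,\qquad m_j=\big\|\|\widetilde D\|_{L^4(0,\vartheta_j;H)}\big\|_{4p}.
\]
On $[0,\vartheta_i]$ we may replace $\Phi_s$ by $\1_{\{s\le\vartheta_i\}}\Phi_s$ in the definition of $\zeta$. We apply \eqref{eq:bdg} with $\mathcal X=L^4(0,T;H)$, first with the kernel restricted to $t-s>\eta$ and then letting $\eta\to0$ by Fatou's lemma. Together with Young's convolution inequality in $L^2(0,T)$, this gives
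\begin{align*}
 \big\|\|\zeta\|_{L^4(0,\vartheta_i;H)}\big\|_{4p}
 &\le C\Big\|t\mapsto\Big(\int_0^t\frac{e^{-2\mu(t-s)}}{(t-s)^{2\rho}}\1_{\{s\le\vartheta_i\}}\|\widetilde D_s\|_H^2\ud s\Big)^{1/2}\Big\|_{4p,L^4(0,T)}\\
 &\le C\nu_\mu m_i,
\end{align*}
where $\nu_\mu^2=\int_0^Tu^{-2\rho}e^{-2\mu u}\ud u\to0$ as $\mu\to\infty$.

By \eqref{eq:D}, Lemma~\ref{lem:forced} applies pathwise to $z_t=e^{-\mu t}R_t+\zeta_t$ and $w=\widetilde D-z$. Taking $L^{4p}(\Omega)$-norms, we obtain
\[
 m_j\le C\sum_{i=1}^je^{\eps(j-i)}(\varrho+\nu_\mu m_i).
\]
Hence the finite number $m^*=\sup_je^{-2\eps j}m_j$ satisfies $m^*\le C(\varrho+\nu_\mu m^*)$. We fix $\mu$ so large that $C\nu_\mu\le\frac12$ and conclude that $m_j\le Ce^{2\eps j}\varrho$.

On the event $\{j-1\le16\theta_T<j\}$ we have $\vartheta_j=T$. H\"older's and Markov's inequalities therefore show that
\[
 \|D\|_{2p,L^4(0,T;H)}\le e^{\mu T}\sum_{j\ge1}m_j\,\P(16\theta_T\ge j-1)^{1/(4p)}\le C\varrho\sum_{j\ge1}e^{2\eps j-\eps_1j/(64p)}\le C\varrho.
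\]
Since $u^{-1/2}\in L^{4/3}(0,T)$, the drift term in \eqref{eq:D} is bounded in $H$ by $C\sup_s\|a_s\|_\infty\|D\|_{L^4(0,T;H)}$. Thus
\[
 \|D_t\|_{p,H}^2\le C\varrho^2+C\int_0^t(t-s)^{-2\rho}\|D_s\|_{p,H}^2\ud s,
\]
and the singular Gronwall lemma gives the assertion.
\end{proof}

\section{Strong convergence rates for stochastic Burgers equations}\label{sec:rates}

Theorem~\ref{thm:general} combines the preceding sections. Corollary~\ref{cor:lip} and Lemma~\ref{lem:nemytskii} verify its assumptions for general Lipschitz coefficients and for the coefficients of Theorem~\ref{thm:intro}. Proposition~\ref{prop:lower} gives the lower bounds.

\begin{theorem}\label{thm:general}
Assume Setting~\ref{set:2} and let $p\ge2$, $\eps\in(0,1)$. Then there exists $C\in\R$ such that for all $N,n\in\N$
\begin{align*}
 \sup_{t\in[0,T]}\|X_t-Y^{N,n}_t\|_{p,H}&\le C\big(N^{-r}+n^{-r/2}\big),\\
 \Big\|\sup_{t\in[0,T]}\|X_t-Y^{N,n}_t\|_H\Big\|_p&\le C\big(N^{-r}+n^{-r/2}\big)^{1-\eps}.
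\end{align*}
\end{theorem}

\begin{proof}
Let $\tau,a,\Phi,D,R$ be as in Lemma~\ref{lem:residual}. Then $\|a_t\|_\infty\le|c|(1+\|X_t\|_\infty)$. By \eqref{B1} and Propositions~\ref{prop:exist} and~\ref{prop:exp}, the assumptions of Proposition~\ref{prop:pert} hold for every exponent, with constants independent of $N$ and $n$. Hence
\begin{equation}\label{eq:Dbound}
 \sup_t\|D_t\|_{m,H}\le C_m\delta\qquad\text{for all }m\ge2.
\end{equation}

Next we show that $\tau<T$ is unlikely. On this event we have $\|D_\tau\|_\infty\ge1$ or $1+X^*\ge K$. Since $K^{-1}\le\delta$, Markov's inequality gives $\P(1+X^*\ge K)\le C_m\delta^m$. The random variable $\Lambda=1+\|D\|_{C^{\alpha/2}([0,T];V)}$ has moments of all orders, uniformly in $N$ and $n$. If $|D|\ge1$ at some point of $[0,T]\times[0,1]$, then by H\"older continuity $|D|\ge\frac12$ on a set of measure at least $C^{-1}\Lambda^{-4/\alpha}$. In that case $1\le C\Lambda^{2/\alpha}\|D\|_{L^2(0,T;H)}$. Markov's inequality, the Cauchy--Schwarz inequality and \eqref{eq:Dbound} therefore give
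\[
 \P(\tau<T)\le C_m\delta^m\qquad\text{for all }m\ge2.
\]

Finally,
\[
 \|X_t-Y_t\|_H\le\|D_t\|_H+\1_{\{\tau<T\}}\Big(X^*+\sup_s\|Y_s\|_H\Big).
\]
By Lemma~\ref{lem:crude}, the last term has $L^p(\Omega)$-norm at most $C_mK^2\delta^{m/(2p)}$. Since $K\le(2/\delta)^{2/r}$, this is at most $C\delta$ for $m=2p(1+4/r)$. This proves the first estimate. For the second, \eqref{eq:reg} and \eqref{eq:Dbound} give $\|D_t-D_s\|_{m,H}\le C_m\delta^{1-\eps}|t-s|^{\eps r/2}$ for all $m$. Kolmogorov's criterion then yields $\|\sup_t\|D_t\|_H\|_p\le C\delta^{1-\eps}$.
\end{proof}

The case $\gamma=0$ of the first item below is the class of coefficients in \cite{HL} without the boundedness assumption. The second item is the noise considered in \cite{LS}.

\begin{corollary}\label{cor:lip}
Let $\gamma\in[0,\frac14)$ and $B_N=B$. Then the conclusions of Propositions~\ref{prop:exist} and~\ref{prop:exp} and of Theorem~\ref{thm:general} hold
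\begin{enumerate}
\item[(i)] with $r=1-2\gamma$, if $B\colon H\to HS(U,H_{-\gamma})$ is globally Lipschitz continuous;
\item[(ii)] with $r=\frac12-2\gamma$, if $U=H$ and $B\equiv(-A)^\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|e^{tA}\|_{L(H_{-\gamma},H)}\le Ct^{-\gamma}e^{-t}$. Both $\|e^{tA}\|_{L(H_{-\gamma},L^\infty)}^2$ and $\|e^{tA}(-A)^\gamma\|_{HS(H,H)}^2$ are at most $2\sum_j(\pi j)^{4\gamma}e^{-2\pi^2j^2t}\le Ct^{-2\gamma-1/2}$. So \eqref{B1}--\eqref{B3} hold with $\rho=\gamma+\frac14$.
\end{proof}

\begin{lemma}\label{lem:nemytskii}
Assume the hypotheses of Theorem~\ref{thm:intro}, let $U=H$, and let $B(x)=\sigma(x)Q$ and $B_N(x)=\sigma(x)P_NQ$. Then the assumptions of Setting~\ref{set:2} hold with $\rho=\frac14$.
\end{lemma}

\begin{proof}
Let $\mathsf M_f$ denote multiplication by $f$, write $HS=HS(H,H)$, and let $\widetilde Q$ be one of $Q$, $P_NQ$ and $(I-P_N)Q$. The Dirichlet heat kernel is dominated by the heat kernel on $\R$. Therefore
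\begin{equation}\label{eq:mult}
 \|e^{tA}\mathsf M_f\|_{HS}\le t^{-1/4}\|f\|_H,\qquad\|e^{tA}\mathsf M_f\|_{L(H,L^\infty)}\le t^{-1/4}\|f\|_\infty.
\end{equation}
This gives \eqref{B1} and \eqref{B2}. The operator $P_J\mathsf M_f\widetilde Q$ has rank at most $J$, and its singular values are at most $\|f\|_\infty s_j(Q)$. So $\|P_J\mathsf M_f\widetilde Q\|_{HS}^2\le C\|f\|_\infty^2J^{2-2r}$ by \eqref{eq:Q}. Summation by parts yields
\begin{equation}\label{eq:abel}
 \|e^{tA}\mathsf M_f\widetilde Q\|_{HS}^2=\sum_{J\ge1}\big(e^{-2\pi^2J^2t}-e^{-2\pi^2(J+1)^2t}\big)\|P_J\mathsf M_f\widetilde Q\|_{HS}^2\le Ct^{r-1}\|f\|_\infty^2,
\end{equation}
which gives \eqref{B3}. In particular, Proposition~\ref{prop:exist} applies. It remains to prove \eqref{B4}.

We first claim that
\begin{equation}\label{eq:H1}
 \sup_t\|P_NX_t\|_{p,H_{1/2}}\le CN^{1-r}.
\end{equation}
For $r<1$ this follows from the last bound in \eqref{eq:reg} by summing over dyadic blocks of modes. For $r=1$ the operator $Q$ is Hilbert--Schmidt, and
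\begin{align*}
 \Big\|\int_0^te^{(t-s)A}F(X_s)\ud s\Big\|_{H_{1/2}}&\le C(X^*)^2+CX^*\int_0^t\frac{\|X_t-X_s\|_\infty}{t-s}\ud s,\\
 \int_0^t\|e^{(t-s)A}B(X_s)\|_{HS(H,H_{1/2})}^2\ud s&\le\|B(X_t)\|_{HS}^2+C\int_0^t\frac{\|X_t-X_s\|_\infty^2}{t-s}\ud s,
\end{align*}
as one sees by adding and subtracting $F(X_t)$ and $B(X_t)$. By \eqref{eq:reg}, the right-hand sides have bounded moments. So \eqref{eq:H1} follows from \eqref{eq:bdg}.

Now let $M$ be the integer part of $N/2$, let $P_0=0$, and let $f_s=\sigma(X_s)$. Let $\tilde f_s$ be the orthogonal projection of $\sigma(P_NX_s)$ onto the cosine polynomials of degree at most $M$. Then
\[
 \|f_s-\tilde f_s\|_H\le C\|(I-P_N)X_s\|_H+CN^{-1}\|P_NX_s\|_{H_{1/2}},
\]
so $\|f_s-\tilde f_s\|_{p,H}\le CN^{-r}$ by \eqref{eq:reg} and \eqref{eq:H1}. For $j\le M$ we have $\tilde f_se_j\in P_N(H)$, that is, $P_M\mathsf M_{\tilde f_s}(I-P_N)=0$. We split the range into $P_M(H)$ and its complement and use \eqref{eq:mult} and \eqref{eq:abel}. This gives
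\[
 \|e^{uA}\mathsf M_{f_s}(I-P_N)Q\|_{HS}\le Cu^{-1/4}\|f_s-\tilde f_s\|_H+Ce^{-N^2u/8}u^{(r-1)/2}(1+X^*).
\]
Squaring and integrating with $u=t-s$ proves \eqref{B4}.
\end{proof}

Theorem~\ref{thm:intro} now follows from Proposition~\ref{prop:exist}, Theorem~\ref{thm:general} and Lemma~\ref{lem:nemytskii}.

Our last result extends lower bounds of the type known for linear equations \cite{DaGa}. It includes space-time white noise as the case $r=\frac12$. Its nondegeneracy assumption holds, for example, whenever $\sigma(0)\ne0$, because $X_T$ is continuous and vanishes on the boundary.

\begin{prop}\label{prop:lower}
Assume the hypotheses of Theorem~\ref{thm:intro}, let $Qe_j=q_je_j$, where $q_j=j^{1/2-r}$ if $r<1$ and $q_j=j^{-1/2}/\log(j+1)$ if $r=1$, and assume that $\|\sigma(X_T)\|_{2,H}>0$. Then there are $c_0,M_0\in(0,\infty)$ with the following property. If $M=N\wedge\lceil\sqrt n\,\rceil\ge M_0$ and $Z$ is a $P_N(H)$-valued random variable that is measurable with respect to $(W_{kT/n})_{k\le n}$, then
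\[
 \|X_T-Z\|_{2,H}\ge c_0M^{-1/2}q_M=
 \begin{cases}c_0M^{-r}&\text{if }r<1,\\ c_0M^{-1}/\log(M+1)&\text{if }r=1.\end{cases}
\]
\end{prop}

\begin{proof}
The operator $Q$ satisfies \eqref{eq:Q}. Let $h=T/M^2$ if $M=N$ and $h=T/n$ otherwise, so that $T/M^2\le h\le4T/M^2$. Put $f=\sigma(X_{T-h})$ and
\[
 \Xi=e^{hA}X_{T-h}+\int_0^he^{uA}F(X_{T-h})\ud u+\int_{T-h}^Te^{(T-s)A}\mathsf M_fQ\ud W_s.
\]
By \eqref{eq:reg} and \eqref{eq:mult}, we have $\|X_T-\Xi\|_{2,H}\le Ch^{1/4+r/2}\le CM^{-1/2-r}$.

Let $\mathcal G$ be generated by $\mathbb F_{T-h}$ and $W_T-W_{T-h}$, and let $M<j\le2M$. Then $\langle Z,e_j\rangle_H$ is $\mathcal G$-measurable; if $M=N$, it vanishes. The conditional variance of $\langle\Xi,e_j\rangle_H$ given $\mathcal G$ is
\[
 \|Q(fe_j)\|_H^2\,\min_{y\in\R}\int_0^h\big(e^{-\pi^2j^2u}-y\big)^2\ud u\ \ge\ C^{-1}h\,q_{4M}^2\,\|P_{4M}(fe_j)\|_H^2,
\]
because $j^2h\in[T,16T]$.

We claim that $\|P_{4M}(fe_j)\|_{2,H}\to\|\sigma(X_T)\|_{2,H}$ as $M\to\infty$, uniformly in these $j$. Indeed, $f\to\sigma(X_T)$ in $L^2(\Omega;H)$, and $\sigma(X_T)$ can be approximated in $L^2(\Omega;H)$ by random cosine polynomials $\tilde f$ of a fixed degree $d$. For $M\ge d$, these satisfy $\|P_{4M}(\tilde fe_j)\|_H=\|\tilde fe_j\|_H=\|\tilde f\|_H$.

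Summing over $j$, we obtain $\|\Xi-Z\|_{2,H}^2\ge C^{-1}M^{-1}q_M^2$ for large $M$. Since $M^{-r}/q_M\to0$, the assertion follows from the triangle inequality.
\end{proof}

\end{document}
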